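\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\R{\mathbb R}
\newcommand\A{\mathcal A}
\newcommand\E{\mathcal E}
\newcommand\kk{\mathfrak k}
\newcommand\pp{\mathfrak p}
\newcommand\tr{\operatorname{tr}}
\newcommand\spn{\operatorname{span}}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Transformations on the $n$-dimensional subspaces of a Hilbert space
preserving a single transition probability or a single system of principal angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wigner's theorem and its extensions to $n$-dimensional subspaces describe the
maps which preserve all transition probabilities, or all principal angles. We
show that a single value suffices. Let $H$ be a Hilbert space of sufficiently
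large finite dimension, different from $2n$. Then every transformation on the
$n$-dimensional subspaces of $H$ which preserves one nontrivial value of the
transition probability, or one nonzero system of principal angles, is induced by
a unitary or antiunitary operator. Preservation is required in one direction
only, and no injectivity, surjectivity or regularity is assumed. For measurable
transformations the conclusion holds for every closed set of nonzero angle systems
and in every finite dimension other than $2n$, apart from one real exception
coming from the octonions.
\end{abstract}

\section{Introduction and statement of the main result}

Let $H$ be a real or complex Hilbert space of finite dimension $d$. We write
$P_n(H)$ for the set of rank-$n$ projections on $H$ and identify projections
with their ranges. The principal angles between $P,Q\in P_n(H)$ are the numbers
$\theta_j\in[0,\pi/2]$ whose squared cosines are the eigenvalues of $QPQ$ on the
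range of $Q$. They form a point $\angle(P,Q)$ of the simplex
\[
\Delta=\{\theta: 0\le\theta_1\le\dots\le\theta_n\le\pi/2\}.
\]
The transition probability between $P$ and $Q$ is $\tr PQ=\sum_j\cos^2\theta_j$.
A \emph{Wigner symmetry} is a map $P\mapsto UPU^*$ with $U$ unitary or
antiunitary (orthogonal, if $H$ is real). We say that
$\phi:P_n(H)\to P_n(H)$ \emph{preserves} a set $\Theta\subset\Delta$ if
\[
\angle(P,Q)\in\Theta\ \Longrightarrow\ \angle(\phi(P),\phi(Q))\in\Theta .
\]

Moln\'ar \cite{Mol} extended Wigner's theorem to higher rank. His result shows
that, for $d\ne2n$, a map preserving every system of principal angles is a Wigner
symmetry. Geh\'er \cite{Geh1} proved that it is enough to preserve every value of
$\tr PQ$. The same is now known for every Schatten distance \cite{GS,PR}.

A second line of research asks whether \emph{one} value is enough. It began with
Uhlhorn's theorem \cite{Uhl} on orthogonality, which Gy\H{o}ry \cite{Gy} and
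\v{S}emrl \cite{Sem1} carried over to higher rank. For $n=1$ the other angles
were settled by Geh\'er \cite{Geh2} and by Geh\'er and Mori \cite{GM}. All these
theorems concern bijections which preserve the value in both directions.

In Euclidean space much more is true. By the theorem of Beckman and Quarles
\cite{BQ}, an arbitrary self-map of $\R^d$, $d\ge2$, which preserves one distance
in one direction is an isometry. Everling obtained an analogue on spheres for
angles up to $\pi/2$ (see the account in \cite{Geh2}). On $P_n(H)$, as far as we
know, results of this strength exist only for orthogonality. For $n=1$ see
\cite{PV,Sem2}; for $n>1$, injective maps and most dimensions see \cite{Pan}.
Mainkar and Schmidt \cite{MS} treat small distances in projective spaces, for maps
which are surjective or continuous.

Our aim is to prove the Beckman--Quarles form of the theorems of Wigner and
Moln\'ar, for every rank and every value. The map $P\mapsto I-P$ keeps the nonzero
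principal angles and changes $\tr PQ$ by a constant. So for $d\ne2n$ we lose
nothing by assuming $d>2n$.

\begin{main}
Let $H$ be a real or complex Hilbert space of finite dimension $d>2n$, and let
$\phi:P_n(H)\to P_n(H)$ be an arbitrary transformation.
\begin{itemize}
\item[(i)] There is an absolute constant $d_0$ with the following property. If
$d\ge d_0$ and, for one number $0\le t<n$,
\begin{equation}\label{E:t}
\tr PQ=t\ \Longrightarrow\ \tr\phi(P)\phi(Q)=t ,
\end{equation}
then $\phi$ is a Wigner symmetry. For $n=1$ it suffices that $d\ge63$.
\item[(ii)] For every nonzero $\theta\in\Delta$ there is a number $d_1(\theta)$
with the following property. If $d\ge d_1(\theta)$ and
\[
\angle(P,Q)=\theta\ \Longrightarrow\ \angle(\phi(P),\phi(Q))=\theta ,
\]
then $\phi$ is a Wigner symmetry.
\item[(iii)] Let $d>2n$ be arbitrary, with $(n,d)\ne(2,8)$ if $H$ is real. Let
$\Theta\subset\Delta$ be a nonempty closed set with $0\notin\Theta$. If $\phi$ is
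Lebesgue measurable and preserves $\Theta$, then it is a Wigner symmetry.
Moreover, either all transformations preserving $\Theta$ are Wigner symmetries,
or one of them has finite range.
\end{itemize}
\end{main}

Part (iii) applies, for instance, to any one positive value taken by a continuous
unitarily invariant metric. We also prove (i) in all the dimensions covered by
(iii) in two further cases: when $t=0$ (Theorem~\ref{T:orth}), and when $\phi$ is
a bijection satisfying \eqref{E:t} in both directions (Theorem~\ref{T:bij}).

At the end of the paper we show that the Main Theorem fails in infinite
dimension, and that the cases $d=2n$ and, over $\R$, $(n,d)=(2,8)$ are truly
exceptional. We do not know whether the lower bounds on $d$ in (i) and (ii) can
otherwise be dropped, and we have not tried to optimize them.

\section{Proof}

The proof has three stages. First, an eigenvalue inequality shows that measurable
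preservers are smooth, and then that they are Wigner symmetries. Second, we show
that if any other preserver exists, then one with finite range exists. Third, we
exclude finite range by combinatorial arguments.

The first two stages were suggested by the theory of cores of finite graphs. There,
optimal vector colourings are used to control endomorphisms \cite{GRRSV,Rob}, and
many symmetric graphs are known either to be cores or to have complete cores
\cite{CK,GR2}. Eigenvalue bounds for measurable colourings of spheres go back to
\cite{BNOV}.

From now on $d>2n$, and $(n,d)\neq(2,8)$ in the real case. Put $X=P_n(H)$,
$m=d-n$ and $D=\dim_\R X$. Let $G$ be the unitary (orthogonal) group of $H$.
Let $K_Z$ be the stabilizer of $Z\in X$, with identity component $K_Z^0$. We use
the following standard facts.
\begin{itemize}
\item Two pairs lie in the same $G$-orbit exactly when they have the same
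principal angles. The map $Q\mapsto\angle(Z,Q)$ from $X$ onto $\Delta$ is open.
\item Since $m>n$, each sphere $\{Q:\angle(Z,Q)=\theta\}$ is a single
$K_Z^0$-orbit.
\item $K_Z$ acts irreducibly on the real vector space
$T_ZX=\operatorname{Hom}(Z,Z^\perp)$. We give this space the Hilbert--Schmidt norm.
\end{itemize}

Call $\Theta\subset\Delta$ \emph{admissible} if it is nonempty, closed and does
not contain $0$. Call it \emph{thick} if it is the closure of its interior in
$\Delta$. The closure of a union of thick sets is thick. A system $\theta$ is
\emph{simple} if $0<\theta_1<\dots<\theta_n$.

An admissible $\Theta$ defines a graph on $X$, in which $P,Q$ are adjacent when
$\angle(P,Q)\in\Theta$. By compactness its cliques are finite.

A \emph{chain of type} $(\theta^1,\dots,\theta^k)$ is a sequence $Z_0,\dots,Z_k$
with $\angle(Z_{i-1},Z_i)=\theta^i$. Let $\Theta_1\circ\dots\circ\Theta_k$ be the
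set of all $\angle(Z_0,Z_k)$ for chains with $\theta^i\in\Theta_i$. This product is
closed if the factors are, and a map preserving the factors preserves the product.
Note that $0\in\Theta_1\circ\Theta_2$ if and only if $\Theta_1$ meets $\Theta_2$.

Our first lemma belongs to the theory of convolutions of orbital measures.
Case (a) is due to Ragozin \cite{Rag}; for statements like (b) compare \cite{GrS}.

\begin{lemma}\label{L:chain}
Let $\theta^1,\dots,\theta^k$ be nonzero, and assume one of the following:
\begin{itemize}
\item[(a)] $k\ge D$;
\item[(b)] $k=2$ and $\theta^1$ is simple;
\item[(c)] $k=2$, $d\ge3n$, and $\theta^1,\theta^2$ have no zero entries.
\end{itemize}
Then $\theta^1\circ\dots\circ\theta^k$ is thick. If $Z_0$ is fixed and each $Z_i$
is chosen uniformly in the $\theta^i$-sphere about $Z_{i-1}$, then the
distribution of $Z_k$ is absolutely continuous.
\end{lemma}

\begin{proof}
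Let $\kk(Z)$ be the Lie algebra of $K_Z$. Its orthogonal complement $\pp(Z)$
consists of the skew-adjoint operators sending $Z$ into $Z^\perp$ and $Z^\perp$
into $Z$. Choose $a_i\in G$ with $\angle(Z_0,a_iZ_0)=\theta^i$. The chains
starting at $Z_0$ are given by $Z_i=g_1a_1\cdots g_ia_iZ_0$ with
$g_i\in K_{Z_0}^0$, and Haar measure gives the random chain.

Varying $g_i$ moves $Z_k$ with velocity $[B,Z_k]$, where $B\in\kk(Z_{i-1})$ is
arbitrary. Hence $(g_1,\dots,g_k)\mapsto Z_k$ is a submersion at every chain with
\begin{equation}\label{E:p}
\pp(Z_0)\cap\dots\cap\pp(Z_k)=0 .
\end{equation}
This map is real analytic on a connected manifold. So if one chain satisfies
\eqref{E:p}, the critical set is closed and null, and both assertions follow.
It remains to find such a chain.

(a) Suppose $Z_0,\dots,Z_j$ are chosen. Intersect $\pp(Z_j)$ with all the spaces
$\pp(Z')$, where $Z'$ runs over the $\theta^{j+1}$-sphere about $Z_j$. The result
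is $K_{Z_j}$-invariant. It is not all of $\pp(Z_j)$: otherwise $K_{Z_j}^0$ would fix
$Z'$, and hence the nonzero proper subspace $Z_j^\perp\cap(Z_j+Z')$ of
$Z_j^\perp$. By irreducibility it is zero. We can therefore lower the dimension
of the intersection in \eqref{E:p} at every step until it vanishes. At the start
this dimension is $D$.

(b), (c) Write the chain as $P,Z,Q$, and let $P',Q'$ be the compressions of $P,Q$
to $Z^\perp$. Suppose $0\ne A\in\pp(P)\cap\pp(Z)\cap\pp(Q)$, and put $N=A(Z)$.
This is a nonzero proper subspace of $Z^\perp$. Since $A^2$ commutes with $P$, $Z$
and $Q$, the subspace $N$ is invariant under $P'$ and $Q'$. Moreover, $A$ sends
$Z^\perp\cap P^\perp$ into $Z\cap P=0$. Hence $N$ lies in the range of $P'$.

In case (c), $N$ also lies in the range of $Q'$. We choose $Q$ so that the two
ranges are orthogonal, and then no such $A$ exists. In case (b) the nonzero
eigenvalues of $P'$ are simple, so there are only finitely many candidates for
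$N$. As $Q'$ is not scalar, its conjugate by a generic element of $K_Z^0$ leaves
none of them invariant.
\end{proof}

We record a consequence. \emph{If $\theta\ne0$, any two points of $X$ are joined
by a chain of type $(\theta,\dots,\theta)$ of even length.} Indeed, being so
joined is a $G$-invariant equivalence relation. Its classes have interior points
by (a), so they are open by homogeneity, and $X$ is connected.

For a probability measure $\nu$ on $\Delta$ and $P\in X$, let $\nu_P$ be the
$K_P$-invariant measure on $X$ under which $\angle(P,\cdot)$ has distribution
$\nu$. The formula $M_\nu f(P)=\int f\,d\nu_P$ defines a self-adjoint contraction
on the real space $L^2(X)$. It acts coordinatewise on vector-valued functions.
We write $M_\theta$ when $\nu$ is the point mass at $\theta$.

\begin{lemma}\label{L:spec}
Let $\Theta$ be admissible. There exist a probability measure $\nu$ on $\Theta$,
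a number $\gamma<0$, a finite dimensional space $W$ of smooth functions, and a
smooth embedding $F$ of $X$ in the unit sphere of a Euclidean space, such that:
\begin{itemize}
\item[(a)] $\la F(P),F(Q)\ra\le\gamma$ whenever $\angle(P,Q)\in\Theta$;
\item[(b)] if $\psi:X\to X$ is measurable and
$\la M_\nu(F\circ\psi),F\circ\psi\ra\le\gamma$, then the coordinates of
$F\circ\psi$ agree almost everywhere with elements of $W$;
\item[(c)] if $\angle(P',Q)\in\Theta$ for $\nu_P$-almost every $Q$, then $P'=P$.
\end{itemize}
\end{lemma}

\begin{proof}
As $X$ is a compact symmetric space, $L^2(X)$ is the orthogonal sum of inequivalent
finite dimensional irreducible $G$-modules $V_\lambda$ of smooth functions.
The normalized reproducing kernel of $V_\lambda$ is $f_\lambda(\angle(P,Q))$, where
the spherical function $f_\lambda$ is real and continuous and
$|f_\lambda|\le f_\lambda(0)=1$. The operator $M_\nu$ acts on $V_\lambda$ as
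the scalar $\hat\nu(\lambda)=\int f_\lambda\,d\nu$ (see \cite{Hel}).

For $\theta\ne0$, Lemma~\ref{L:chain}(a) shows that $M_\theta^D$ is convolution
with an integrable function, and hence compact. Thus $f_\lambda(\theta)\to0$ as
$\lambda\to\infty$. By dominated convergence, $\hat\nu(\lambda)\to0$ for every
$\nu$ on $\Theta$.

The function $\nu\mapsto\inf_\lambda\hat\nu(\lambda)$ is upper semicontinuous on
the probability measures on $\Theta$. Let it attain its maximum $\gamma$ at $\nu$.
If $B$ is a small ball, then $\la M_\nu1_B,1_B\ra=0$, while the constant component
of $1_B$ contributes a positive amount. Hence $\gamma<0$.

By the minimax theorem there are finitely supported probability vectors $c^{(j)}$
with $\max_\Theta\sum_\lambda c^{(j)}_\lambda f_\lambda\to\gamma$. Passing to a
subsequence, assume they converge coordinatewise to $c$, so that
$\sum c_\lambda\le1$. Since $f_\lambda(\theta)\to0$, we get
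$\sum c_\lambda f_\lambda(\theta)\le\gamma$ for every $\theta\in\Theta$.
Integration against $\nu$ gives
\[
\gamma\ge\sum c_\lambda\hat\nu(\lambda)\ge\gamma\sum c_\lambda\ge\gamma .
\]
So $\sum c_\lambda=1$, and $c$ is supported on the finite set where
$\hat\nu(\lambda)=\gamma$.

Let $W=\ker(M_\nu-\gamma)$. The reproducing kernels give an equivariant map $F$
into a unit sphere, with coordinates in $W$, such that
$\la F(P),F(Q)\ra=\sum c_\lambda f_\lambda(\angle(P,Q))$. This proves (a).
If $F$ identified two distinct points, with angles $\theta$ say, it would be
constant along all chains of type $(\theta,\dots,\theta)$. It would then be
constant, contrary to (a). Being injective and of constant rank, $F$ is an
embedding.

Assertion (b) follows from $M_\nu\ge\gamma$ and $\|F\circ\psi\|=1$. In the
situation of (c),
\[
\gamma\ge\int\la F(P'),F(Q)\ra\,d\nu_P(Q)=\gamma\la F(P'),F(P)\ra .
\]
As $\gamma<0$, the unit vectors $F(P')$ and $F(P)$ coincide.
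\end{proof}

The next lemma is where the real case $(n,d)=(2,8)$ has to be excluded.

\begin{lemma}\label{L:cont}
Every continuous map preserving an admissible set is a Wigner symmetry.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the semigroup of continuous preservers of the set. It contains
the action of $G$. By Lemma~\ref{L:spec}, the maps $F\circ\psi$ with
$\psi\in\mathcal S$ form a closed bounded subset of a finite dimensional space of
smooth maps. So $\mathcal S$ consists of smooth maps and is compact in the $C^1$
topology.

The range of a smooth idempotent on $X$ is a compact connected submanifold
\cite[1.13]{KMS}. Choose an idempotent $\pi\in\mathcal S$ whose range $C$ has
least dimension. This dimension is positive, since $\pi$ is not constant.

For $\psi\in\mathcal S$, the closure of the powers of $\pi\psi\pi$ contains an
idempotent. Its range lies in $C$, and so equals $C$. It follows that the
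restrictions $\pi\psi|_C$ form a compact group of diffeomorphisms of $C$.
Averaging, we find a continuous Riemannian metric $h$ on $C$ invariant under this
group.

Put $q=\pi^*h$. Fix $x\in C$ and let $T=T_xC$. For each $g\in G$ the map
$\pi g|_C$ is an isometry. Hence each $q_P$ is a positive semidefinite form of rank
$\dim C$, and $q_{gx}(ga)=h(a,a)$ for $a\in T$. Averaging over $K_x$ shows that
$h$ is a multiple of the standard metric on $T$. After rescaling $h$ we have
\begin{equation}\label{E:q}
q_{gx}(ga)=|a|^2\qquad(g\in G,\ a\in T).
\end{equation}

If $C=X$, then $\pi$ is the identity and $\mathcal S$ consists of Riemannian
isometries of $X$. Since $d\ne2n$, these are Wigner symmetries, by Cartan's
classical description of the isometry groups of Grassmann manifolds (see
\cite[Chapters 8 and 9]{Wolf}).

Suppose then that $\dim C<D$. If $n=1$, then $G$ is transitive on unit tangent
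vectors, so \eqref{E:q} makes $q$ definite. This is a contradiction. Let $n\ge2$.

The quadratic forms on $T_xX$ which vanish on $K_xT$ make up a $K_x$-module
$\mathcal I$. It contains the nonzero form $q_x-|\cdot|^2$. The real quadratic
forms in an $m\times n$ matrix $a$ split into the following pairwise inequivalent
irreducible modules. Here $B$ and $B'$ denote traceless self-adjoint matrices of
sizes $n$ and $m$.
\begin{itemize}
\item[(1)] The forms $\tr(aBa^*)$.
\item[(2)] The real parts of linear combinations of the $2\times2$ minors of $a$.
\item[(3)] The multiples of $|a|^2$.
\item[(4)] The forms $\tr(B'aa^*)$.
\item[(5)] The span of the forms $\tr(B'aBa^*)$.
\item[(6)] In the complex case only, the module generated by
$\operatorname{Re}a_{11}^2$, which is the tensor product of the two symmetric
squares.
\end{itemize}
Take a nonzero $a$, in diagonal form with $a_{11}>0$. None of (3)--(6) vanishes
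identically at $a$. For (4) and (5) this is because $aa^*$ and
$a\operatorname{diag}(1,-1,0,\dots,0)a^*$ are nonzero and of rank less than $m$,
hence not scalar. The module (1) vanishes at $a$ exactly when $a^*a$ is scalar,
and (2) exactly when $a$ has rank one. These two conditions exclude each other.
So $\mathcal I$ is either (1) or (2).

Suppose $\mathcal I$ is (1). Then $q_P(a)=\tr(aB_Pa^*)$, where $B_P$ is a positive
semidefinite operator on $P$ depending continuously on $P$. Its rank is constant
and lies strictly between $0$ and $n$. So the tautological bundle over $X$ is a
sum of two nonzero subbundles. Its top Chern class (Stiefel--Whitney class, in the
real case) is then a product of two classes of lower degree. But the $n$
characteristic classes of this bundle generate the cohomology ring, with
coefficients $\mathbb Z$ or $\mathbb Z/2$ respectively. As $m\ge n$, they
satisfy no relation up to the degree of the top class \cite{MSt}. This is a
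contradiction.

Suppose $\mathcal I$ is (2). Then all nonzero elements of $T$ have rank one.
Being members of a real linear space, they have a common kernel or a common range.
For an $(n-1)$-dimensional subspace $L$, consider the projective space
$X_L=\{P\in X:P\supset L\}$. We have just seen that $\dim C\le\dim X_L$. By
\eqref{E:q}, $q(a)=|a|^2$ for all $a$ of rank one. Hence $\pi:X_L\to(C,h)$ is an
isometric immersion, and so a Riemannian covering.

In the complex case $X$ is simply connected, so $\pi$ lifts to a retraction of $X$
onto $X_L\cong\mathbb CP^m$. This gives a nonzero class in $H^2(X;\R)$ whose
$(m+1)$st power vanishes. That is impossible, since $H^2(X;\R)$ is spanned by the
K\"ahler class and $\dim_{\mathbb C}X=nm>m$.

In the real case $\pi$ lifts to a map $\tilde\pi$ from the oriented Grassmannian to
the universal cover $S^m$ of $C$. For each oriented $L$, the map
$u\mapsto\tilde\pi(L\wedge u)$ is a local isometry from the unit sphere of
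$L^\perp$ to $S^m$. So it is the restriction of a linear isometry. Extending
$\tilde\pi$ homogeneously, we get an alternating $n$-linear map
$\beta:H^n\to\R^{m+1}$ with
\[
|\beta(u_1,\dots,u_n)|=|u_1\wedge\dots\wedge u_n| .
\]
Fix $n-2$ orthonormal arguments. On their orthogonal complement $\R^{m+2}$, the
bilinear map $(u,v)\mapsto(\la u,v\ra,\beta(u,v,\dots))\in\R^{m+2}$ multiplies
norms. By Hurwitz's theorem $m+2\in\{1,2,4,8\}$. As $m\ge3$, we get $m=6$.

If $n\ge3$, fix instead $n-3$ orthonormal arguments and a unit vector $z\in\R^7$.
The formula $\la u\times v,w\ra=\la\beta(u,v,w,\dots),z\ra$ defines a cross product
on $\R^9$. This makes $\R\oplus\R^9$ a normed algebra, contrary to Hurwitz's
theorem. So $(n,d)=(2,8)$, which we have excluded.
\end{proof}

We can now prove the first assertion of part (iii).

\begin{theorem}\label{T:meas}
Every Lebesgue measurable map $\phi$ preserving an admissible set $\Theta$ is a
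Wigner symmetry.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:spec}(a) and (b), $\phi$ agrees almost everywhere with a smooth map
$\psi$. For $\theta\in\Theta$, consider the invariant probability measure on the
pairs with angles $\theta$. It has full support in this set of pairs, and its
marginals are uniform. So the pairs on which $\phi$ and $\psi$ agree are dense
there. Hence $\psi$ preserves $\Theta$, and it is a Wigner symmetry by
Lemma~\ref{L:cont}. We may assume that it is the identity.

Let $N_0$ be a Borel null set containing all points moved by $\phi$, and put
$N_{j+1}=\{P:\nu_P(N_j)>0\}$. By Lemma~\ref{L:spec}(c) and induction, every $N_j$
contains all points moved by $\phi$. But $N_D$ is empty by
Lemma~\ref{L:chain}(a).
\end{proof}

For thick sets no regularity is needed.

\begin{theorem}\label{T:thick}
Every map $\phi$ preserving a thick admissible set $\Theta$ is a Wigner symmetry.
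\end{theorem}

\begin{proof}
Let $\Gamma\subset X\times X$ be the closure of the graph of $\phi$. Clearly,
\begin{equation}\label{E:G}
(P,P'),(Q,Q')\in\Gamma,\quad\angle(P,Q)\in\operatorname{int}\Theta
\quad\Longrightarrow\quad\angle(P',Q')\in\Theta .
\end{equation}
Since $\Gamma$ is compact, it contains the graph of a Borel map $\psi_0:X\to X$.
By \eqref{E:G}, we have $\la M_\theta(F\circ\psi_0),F\circ\psi_0\ra\le\gamma$ for
$\theta\in\operatorname{int}\Theta$. The left side is a uniformly convergent series
in the $f_\lambda(\theta)$, so it is continuous in $\theta$. Thus the inequality
holds on all of $\Theta$. By Lemma~\ref{L:spec}(b), $\psi_0$ agrees almost
everywhere with a continuous map $\psi$, whose graph must also lie in $\Gamma$.

By \eqref{E:G}, continuity and thickness, $\psi$ preserves $\Theta$, so it is a
Wigner symmetry. In the same way, fixing $P$ and approximating $Q$, we find that
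$\angle(\phi(P),\psi(Q))\in\Theta$ whenever $\angle(P,Q)\in\Theta$.
Lemma~\ref{L:spec}(c) now gives $\psi^{-1}\phi(P)=P$.
\end{proof}

To use this theorem we have to produce thick sets. Fix an admissible $\Theta$, and
let $\E$ be the semigroup of \emph{all} maps preserving it. By Tychonoff's
theorem, $\E$ is compact in the topology of pointwise convergence. For $P,Q\in X$
put
\[
O(P,Q)=\{\angle(\psi(P),\psi(Q)):\psi\in\E\}.
\]
This set is closed. It is preserved by every member of $\E$, because $\E$ is a
semigroup containing the action of $G$.

\begin{lemma}\label{L:sync}
Let $\Sigma$ be an admissible set preserved by all members of $\E$. Then either
some member of $\E$ maps $X$ onto a clique of the graph of $\Sigma$, or all members
of $\E$ preserve an admissible set $\Sigma'$ disjoint from $\Sigma$.
\end{lemma}

\begin{proof}
If some $O(P,Q)$ misses $\Sigma\cup\{0\}$, take it for $\Sigma'$. Otherwise every
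pair can be sent by a member of $\E$ to a pair with angles in $\Sigma\cup\{0\}$.
Further members of $\E$ keep the angles in this set. So, by composing, we can
achieve this for finitely many pairs at once. By compactness we can achieve it for
all pairs.
\end{proof}

The following result completes the proof of part (iii).

\begin{theorem}\label{T:dich}
Suppose that some map preserving the admissible set $\Theta$ is not a Wigner
symmetry. Then some map preserving $\Theta$ has finite range. If the simple
systems are dense in $\Theta$, then the chromatic number $\chi$ of the graph of
$\Theta$ equals its clique number $\omega$.
\end{theorem}

\begin{proof}
Suppose that no member of $\E$ has finite range. Put $\Sigma_0=\Theta$ and
$\Sigma_{j+1}=\Sigma_j\circ\Sigma_j'$, with $\Sigma_j'$ given by
Lemma~\ref{L:sync}. The two factors are disjoint, so each $\Sigma_j$ is admissible.
It is also preserved by all members of $\E$. By Lemma~\ref{L:chain}(a), $\Sigma_D$
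is thick. This contradicts Theorem~\ref{T:thick}.

Now let the simple systems be dense in $\Theta$. By Lemma~\ref{L:chain}(b),
$\Theta\circ\Sigma'$ is thick for every admissible $\Sigma'$. So the second
alternative of Lemma~\ref{L:sync} is impossible for $\Sigma=\Theta$. The first
alternative colours the graph with at most $\omega$ colours.
\end{proof}

We turn to part (i), and first dispose of orthogonality. For $n=1$, Gleason's
theorem was used for this purpose in \cite{PV,Sem2}. Let $J(v,k,l)$ be the graph
on the $k$-subsets of a $v$-set in which two sets are adjacent when they have
exactly $l$ common elements.

\begin{theorem}\label{T:orth}
Every map $\phi$ satisfying \eqref{E:t} with $t=0$ is a Wigner symmetry.
\end{theorem}

\begin{proof}
Fix an orthonormal basis $e_1,\dots,e_d$. For an $n$-set $S$ of indices let $P_S$
be the corresponding projection, and put $f(S)=\phi(P_S)-\frac ndI$. Then
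$\tr f(S)^2=n(d-n)/d$, and $\tr f(S)f(S')=-n^2/d$ for disjoint $S,S'$.

Since $d>2n$, the normalized adjacency operator of the Kneser graph $J(d,n,0)$ has
least eigenvalue $-n/(d-n)$. The eigenspace consists of the functions
$S\mapsto\sum_{i\in S}a_i$ with $\sum_i a_i=0$ \cite[Section 9.4]{GR1}. The
Rayleigh quotient of $f$ equals this eigenvalue. Hence there are self-adjoint
operators $A_i$ with
\[
\phi(P_S)=\sum_{i\in S}A_i,\qquad\sum_{i=1}^dA_i=I .
\]
For any $(n+1)$-set $T$ containing $i$ we have
$A_i=\frac1n\sum_{S\subset T}\phi(P_S)-\phi(P_{T\setminus\{i\}})$.

If $n\ge2$, then $d\ge n+3$, and $T$ can avoid any two given indices $j,k\ne i$.
So $A_i$ is unchanged when $e_j,e_k$ are replaced by another orthonormal basis of
their span. Such changes connect all orthonormal bases of $e_i^\perp$. Thus $A_i$
depends only on $e_i$. This is also true, trivially, for $n=1$.

We have obtained a bounded function of a unit vector whose sum over every
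orthonormal basis is $I$. By Gleason's theorem \cite{Gle}, it is a linear function
of the rank-one projection onto that vector. So $\phi$ is continuous, and
Lemma~\ref{L:cont} applies.
\end{proof}

For $t>0$ we need two classical results. By Lov\'asz \cite{Lov}, the graph
$J(v,k,0)$ has chromatic number $v-2k+2$ for $v\ge2k$. By Frankl and Wilson
\cite{FW}, if $k-l$ is a prime power greater than $l$, then an independent set in
$J(v,k,l)$ has at most $\binom v{k-l-1}$ elements.

We apply the second result to two families. For a prime power $q$, let
$Y_q=J(4q-1,2q-1,q-1)$. An independent set contains at most the fraction
$1/\rho(q)$ of the vertices of $Y_q$, where
\begin{equation}\label{E:rho}
\rho(q)=\binom{4q-1}{2q-1}\Big/\binom{4q-1}{q-1}\ge3\,(5/3)^{q-1}.
\end{equation}
Indeed, $\rho(1)=3$ and
$\rho(q+1)/\rho(q)=3(3q+1)(3q+2)/(4(2q+1)^2)\ge5/3$.

For a prime $p$, let $Y_p'=J(2k,k,l)$ with $l=\lfloor p^{2/3}\rfloor$ and $k=p+l$.
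Then
\begin{equation}\label{E:chi}
\chi(Y'_p)\ge\binom{2k}k\Big/\binom{2k}{k-l-1}
\ge\Big(1+\frac{l+1}k\Big)^{l+1}\ge2^{p^{1/3}/2}.
\end{equation}

Let $X_t$ denote the graph on $X$ in which $P,Q$ are adjacent when $\tr PQ=t$.

\begin{lemma}\label{L:hom}
Let $0\le l<k<v$, $lv\le k^2$ and $0\le t<n$. There is a graph homomorphism from
$J(v,k,l)$ to $X_t$ in each of the following cases:
\begin{itemize}
\item[(a)] $nv\le d$;
\item[(b)] $l/k\le t/n$ and $n+(n-t)\frac{v-k}{k-l}+kv\le d$.
\end{itemize}
\end{lemma}

\begin{proof}
Send a $k$-set $S$ to the line in $\R^v$ spanned by $1_S-c\mathbf 1$. For adjacent
sets, the normalized inner product of these vectors is
\[
\frac{l-2ck+c^2v}{k-2ck+c^2v}.
\]
It is nonpositive at $c=k/v$ and tends to $1$ as $c\to\infty$. Allowing constant
maps as well, we can thus realize any transition probability in $[0,1]$ on all
edges. A direct sum of $n$ such line-valued maps proves (a).

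For (b), put $j=\lfloor(n-t)/(k-l)\rfloor$ and $r=\lceil n-t\rceil-j(k-l)$. Then
$0\le r\le k$. From $l/k\le t/n$ we get $j\le n/k$ and $jl\le t$. Hence
$jk+r=\lceil n-t\rceil+jl\le n$.

Take the direct sum of $j$ copies of the coordinate subspace $\R^S\subset\R^v$, of
$r$ line-valued maps, and of a fixed space of dimension $n-jk-r$. It has rank $n$,
and it needs at most $n+j(v-k)+kv\le d$ dimensions. On edges, $n-\tr PQ$ can be
given any value in the interval $[j(k-l),\,j(k-l)+r]$. This interval contains
$n-t$.
\end{proof}

\begin{proof}[Proof of part (i)]
By Theorem~\ref{T:orth} we may assume $0<t<n$. In the coordinates $\cos^2\theta_j$,
the set $\{\theta:\sum\cos^2\theta_j=t\}$ is a hyperplane section of a simplex, and
it meets the interior. So the simple systems are dense in it. By
Theorem~\ref{T:dich}, it suffices to prove that $\chi>\omega$ for $X_t$.

The projections in a clique have the nonsingular Gram matrix with $n$ on the
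diagonal and $t$ elsewhere. Hence $\omega\le d^2$. Applying
$(\tr A)^2\le d\tr A^2$ to their sum $A$, we also get
\begin{equation}\label{E:rel}
\omega\,(n^2-dt)\le dn .
\end{equation}

First let $n=1$ and $d\ge63$. Lemma~\ref{L:hom}(a) gives $\chi\ge\rho(q)$ whenever
$4q-1\le d$. Take $q=16$ for $d\le74$ and $q=19$ for $75\le d\le126$. For $d\ge127$
take the power of two with $4q-1\le d<8q-1$. In each case \eqref{E:rho} gives
$\rho(q)>d^2$.

Now let $n$ be arbitrary. We distinguish three cases. All estimates hold once $d$
exceeds an absolute constant.

Suppose that $n\le d^{0.96}$. Choose a prime $p$ between $d^{0.04}/8$ and
$d^{0.04}/4$. Lemma~\ref{L:hom}(a) applies to $Y'_p$, and \eqref{E:chi} gives
$\chi>d^2$.

Suppose that $t\ge d^{0.9}$. Choose a prime $p$ between $d^{0.4}$ and $2d^{0.4}$.
The parameters of $Y_p'$ satisfy $l/k\le p^{-1/3}\le t/(2n)$. Therefore
\[
(n-t)\frac k{k-l}\le n-\frac t2,\qquad 2k^2\le32d^{0.8}\le\frac t2 .
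\]
So Lemma~\ref{L:hom}(b) applies, and again $\chi>d^2$.

Finally, suppose that $n>d^{0.96}$ and $t<d^{0.9}$. Then $dt/n^2<d^{-0.02}$, and
\eqref{E:rel} gives $\omega\le1.1\,d/n\le1.1\,d^{0.04}$. If $d\le2.7n$, then
$\omega=2$. On the other hand $\chi\ge3$, since adjacent points are also joined by
a chain of even length. If $d>2.7n$, then $2.5n+10\omega^2\le d$. So
Lemma~\ref{L:hom}(b) applies to $J(5\omega,2\omega,0)$, and $\chi\ge\omega+2$.
\end{proof}

In part (ii) the angles may vanish or coincide, so only the first assertion of
Theorem~\ref{T:dich} is available. Fix $\theta\ne0$, let $s<n$ be the number of its
zero entries, and put $r=n-s$. Adjacency now means $\angle(P,Q)=\theta$. Cliques
still have at most $d^2$ elements.

We shall use the following configurations. Let $L$ be an $s$-dimensional subspace,
and put $a_j=\cos\theta_{s+j}$. A \emph{frame} will be an orthonormal $r$-tuple in
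$L^\perp$. Two frames are orthogonal if their spans are. For orthogonal frames
$e,u$ put
\[
P(e,u)=L\oplus\spn\{\sqrt{a_j}\,e_j+\sqrt{1-a_j}\,u_j:1\le j\le r\}.
\]
If $e,u,v$ are pairwise orthogonal, then $P(e,u)$ and $P(e,v)$ are adjacent.

\begin{lemma}\label{L:cover}
There is an integer $c=c(\theta)\ge2$, independent of $d$, with the following
properties.
\begin{itemize}
\item[(a)] If $\dim V\le4n$, then $\{P:\dim(P\cap V)>s\}$ is a union of $c$
independent sets.
\item[(b)] In a clique with more than $c$ members, all pairs of distinct members
have the same intersection.
\end{itemize}
\end{lemma}

\begin{proof}
By compactness, the $(s+1)$-dimensional subspaces of $V$ fall into a bounded number
of classes, within each of which all principal angles are less than
$\theta_{s+1}$. If $P$ and $Q$ contain members of the same class, then by the
minimax principle they have $s+1$ angles less than $\theta_{s+1}$. So they are not
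adjacent. This proves (a).

For (b), take two pairs $P_1,P_2$ and $P_3,P_4$ in the clique, and let
$V=\sum P_i$. By (a), some member $P$ of the clique has $\dim(P\cap V)\le s$. Each
$P\cap P_i$ has dimension $s$, so it equals $P\cap V$. Hence
$P_1\cap P_2=P\cap V=P_3\cap P_4$.
\end{proof}

\begin{proof}[Proof of part (ii) when $s=0$]
Let $d$ be large, and suppose that the semigroup $\E$ of maps preserving $\theta$
contains a map which is not a Wigner symmetry. By Theorem~\ref{T:dich}, it contains
maps with finite range. Choose one, $\pi$, whose range $C$ has the fewest elements.
By minimality, $\pi\psi$ permutes $C$ for every $\psi\in\E$. Replacing $\pi$ by a
power, we may assume that it fixes $C$ pointwise.

The permutations $\pi\psi|_C$ form a group $\A$ of automorphisms of the graph
induced on $C$. For distinct $x,y\in C$ the set $O(x,y)$ is admissible, and
\begin{equation}\label{E:orb}
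\angle(P,Q)\in O(x,y)\ \Longrightarrow\ (\pi(P),\pi(Q))\in\A\cdot(x,y).
\end{equation}
In particular, $\A$ is transitive on ordered edges. It is also transitive on $C$,
because $G$ is transitive on $X$. Let $N(x)$ be the set of neighbours of $x$ in
$C$, and let $N>0$ be its cardinality. We shall show in three steps that $\pi$
preserves a thick admissible set.

\emph{Step 1.} Let $q$ be the power of two with $n(4q+1)\le d<n(8q+1)$, and put
$\delta=c/\rho(q)$. By \eqref{E:rho}, $\delta<d^{-4}$ for large $d$. We claim that
for $x,y\in C$, at most $\delta N$ elements $z\in N(x)$ satisfy $z\cap y\ne0$.

The proof of Lemma~\ref{L:hom} assigns to the vertices $S$ of $Y_q$ unit vectors
$w_S\in\R^{4q-1}$ which are orthogonal along edges. Add a unit vector
$w_*\in\R^{4q}$ orthogonal to all of them. Tensoring with an orthonormal basis of
$\R^n$ gives frames $u_S$ and $u_*$. There is room for a further frame $e$
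orthogonal to all of these. After a unitary change we may assume $P(e,u_*)=x$.
Then $S\mapsto\pi(P(e,u_S))$ is a homomorphism from $Y_q$ to $N(x)$.

Compose it with a random element of the stabilizer of $x$ in $\A$. The image of
each vertex is then uniformly distributed in $N(x)$. Preimages of independent sets
are independent. So an independent subset of $N(x)$ has at most $N/\rho(q)$
elements. The claim follows from Lemma~\ref{L:cover}(a) with $V=y$.

\emph{Step 2.} We claim that $|N(x)\setminus N(y)|>\delta N$ for distinct
$x,y\in C$.

Suppose that this fails for some $x,y$, and put $O=O(x,y)$. The product
$\theta\circ O\circ\dots\circ O$, with $D$ factors $O$, is thick and is preserved by
all members of $\E$. By Theorem~\ref{T:thick} it must contain $0$. So two adjacent
points are joined by a chain of $D$ steps with angles in $O$.

Apply $\pi$ to this chain. By \eqref{E:orb} and the triangle inequality, we get
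$|N(x')\setminus N(y')|\le D\delta N$ for one ordered edge $(x',y')$ of $C$, and
hence for all of them. The members of a maximal clique in $C$ then have at least
$(1-d^2D\delta)N$ common neighbours in $C$. This number is positive, since
$D\le d^2$. That contradicts maximality.

\emph{Step 3.} Let $x,y\in C$ be distinct. By Steps 1 and 2 there is
$z\in N(x)\setminus N(y)$ with $z\cap y=0$. The set
$\Sigma_{xy}=\theta\circ\angle(z,y)$ contains $\angle(x,y)$. It is thick by
Lemma~\ref{L:chain}(c).

Let $P,Z,Q$ be a chain of type $(\theta,\angle(z,y))$. Then $\pi(Z)$ is adjacent to
$\pi(P)$. By \eqref{E:orb} it is not adjacent to $\pi(Q)$. Hence
$\pi(P)\ne\pi(Q)$.

Let $\Sigma$ be the union of the finitely many sets $\Sigma_{xy}$. We have shown
that $\pi$ sends each pair with angles in $\Sigma$ to two distinct points of $C$,
and that any two distinct points of $C$ have angles in $\Sigma$. So $\Sigma$ is
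thick, admissible and preserved by $\pi$. As $\pi$ has finite range, this
contradicts Theorem~\ref{T:thick}.
\end{proof}

\begin{proof}[Proof of part (ii) when $s>0$]
Let $d$ be large, and fix an $s$-dimensional subspace $L$. We first show that the
images of all $P\supset L$ contain a common $s$-dimensional subspace.

For pairwise orthogonal frames $e,u,v$, the subspace
\[
Z(e)=\phi(P(e,u))\cap\phi(P(e,v))
\]
has dimension $s$. It does not depend on $u,v$. Indeed, given another pair $u',v'$,
choose $c$ pairwise orthogonal frames orthogonal to $e,u,v,u',v'$. Together with
either pair they give a clique of size $c+2$. These two cliques share an edge, so
Lemma~\ref{L:cover}(b), applied to their images, gives the assertion.

Next we vary $e$. Fix $j$ and a unit vector $w$ orthogonal to $L,e,u,v$. In the real
span of $e_j,u_j,v_j,w$, consider the plane orthogonal to the two vectors
\[
\sqrt{a_j}\,e_j+\sqrt{1-a_j}\,u_j,\qquad\sqrt{a_j}\,e_j+\sqrt{1-a_j}\,v_j .
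\]
A rotation $g\in G$ in this plane satisfies $P(ge,gu)=P(e,u)$ and
$P(ge,gv)=P(e,v)$. Hence $Z(ge)=Z(e)$. Since $a_j<1$, the vector $e_j$ has a nonzero
component in the plane. So $\la ge_j,e_j\ra$ takes all values in an interval
$[1-\varepsilon,1]$, where $\varepsilon>0$ depends only on $\theta$.

As $u,v,w$ are arbitrary, we get $Z(e')=Z(e)$ whenever the frames $e,e'$ differ only
in the $j$th vector and $\la e_j',e_j\ra\in[1-\varepsilon,1]$. Such moves connect any
two frames: pass through a frame orthogonal to both, turning one vector at a time.
Thus $Z(e)$ is a fixed subspace $Z$. Every $P\supset L$ has the form $P(e,u)$, so
$\phi(P)\supset Z$.

It follows that $\phi$ induces a map from $P_r(L^\perp)$ to $P_r(Z^\perp)$ which
preserves $(\theta_{s+1},\dots,\theta_n)$. By the case $s=0$, this map preserves
all principal angles. Since $L$ was arbitrary,
$\|\phi(P)-\phi(Q)\|=\|P-Q\|$ whenever $\dim(P\cap Q)\ge n-1$. Turning one principal
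vector at a time, we can join any $P,Q$ by $n$ such steps, each of length at most
$\|P-Q\|$. So $\phi$ is continuous, and Lemma~\ref{L:cont} applies.
\end{proof}

The Main Theorem is now proved. Under the classical hypotheses, no lower bound on
the dimension is needed in part (i) beyond our standing assumptions. In finite
dimension this extends the theorem of Geh\'er and Mori \cite{GM} to higher rank.

\begin{theorem}\label{T:bij}
Let $0<t<n$, and let $\phi$ be a bijection of $X$ satisfying \eqref{E:t} in both
directions. Then $\phi$ is a Wigner symmetry.
\end{theorem}

\begin{proof}
The real case $n=1$, $d=3$ is contained in \cite{Geh2}. Let $k$ be the real
dimension of the space of self-adjoint operators on an $(n+1)$-dimensional subspace
$V$. In all other cases $k\le D$. Let $T\subset X^k$ be the closed set of $k$-tuples
having a common neighbour in $X_t$. It is invariant under $\phi$, $\phi^{-1}$
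and $G$.

We have $T\ne X^k$. Indeed, the self-adjoint operators on $V$ have a basis
$P_1,\dots,P_k$ consisting of rank-$n$ projections, as observed in \cite{Mol}. The
compression to $V$ of a common neighbour would be $(t/n)I$, which has rank $n+1$.

On the other hand, $T$ has interior points. Fix $Q$, and consider the
differentials at $Q$ of the functions $\tr(P\,\cdot)$ with $\tr PQ=t$. They form a
$K_Q$-invariant set containing a nonzero element. By irreducibility, $k$ of them
are linearly independent, and the implicit function theorem applies.

Starting from an open box in $T$, replace its factors by $X$ one at a time, until
the box is no longer contained in $T$. We find a section $B\subset X$ of $T$,
obtained by fixing $k-1$ coordinates, which has interior points and is not all of
$X$. For $g\in G$, the set $\phi^{-1}(gB)$ is again a section of $T$, and so is
closed.

Let $P\ne Q$. We claim that for some $g$ we have $P\in\operatorname{int}gB$ and
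$Q\notin gB$. Otherwise $B$ would contain every point having angles $\angle(P,Q)$
with a point of $\operatorname{int}B$. These points form an open set, so they would
lie in $\operatorname{int}B$. Following chains, we would get $B=X$.

The condition just obtained is open in $g$. So countably many translates $B_j$ of
$B$ separate the points of $X$. The graph of $\phi$ is therefore the Borel set
\[
\{(P,Q):\ P\in\phi^{-1}(B_j)\Leftrightarrow Q\in B_j\ \text{ for all }j\}.
\]
Hence $\phi$ is a Borel map, and Theorem~\ref{T:meas} applies.
\end{proof}

We finish with the excluded cases. If $H$ is separable and infinite dimensional,
the subspaces $P(e,u)$ provide an infinite clique for every $\theta\ne0$. Divide
$P_n(H)$ into countably many Borel sets of small diameter, and send these sets to
distinct members of the clique. This map preserves $\theta$, and also the
corresponding transition probability, but its range is countable.

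If $d=2n>2$, the map $P\mapsto I-P$ preserves all principal angles without being a
Wigner symmetry \cite{Mol}. For $t=n/2$ one may even choose between $P$ and $I-P$
arbitrarily at each point.

Finally, identify $\R^8$ with the octonions. If $u,v$ is an orthonormal basis of a
plane $P$, then $v\bar u$ is an imaginary unit octonion, determined by $P$ up to
sign. Put $\phi(P)=\spn\{1,v\bar u\}$. Since $\la v\bar u,w\bar u\ra=\la v,w\ra$,
this smooth map preserves every system $(0,\alpha)$. All of its values contain $1$,
so it is not a Wigner symmetry.

By Theorem~\ref{T:dich}, part (i) holds for given $n$, $d$ and $0<t<n$, under our
standing assumptions, exactly when $\chi(X_t)>\omega(X_t)$. Whether this inequality
holds in the finitely many remaining dimensions is an open problem. Any
counterexample to (i) in those dimensions would have to be nonmeasurable.

\begin{thebibliography}{99}
\bibitem{BNOV} Bachoc, C., Nebe, G., de Oliveira Filho, F.M., Vallentin, F.: Lower
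bounds for measurable chromatic numbers. Geom. Funct. Anal. \textbf{19}, 645--661 (2009)
\bibitem{BQ} Beckman, F.S., Quarles, D.A.: On isometries of Euclidean spaces. Proc.
Amer. Math. Soc. \textbf{4}, 810--815 (1953)
\bibitem{CK} Cameron, P.J., Kazanidis, P.A.: Cores of symmetric graphs. J. Aust.
Math. Soc. \textbf{85}, 145--154 (2008)
\bibitem{FW} Frankl, P., Wilson, R.M.: Intersection theorems with geometric
consequences. Combinatorica \textbf{1}, 357--368 (1981)
\bibitem{Geh1} Geh\'er, Gy.P.: Wigner's theorem on Grassmann spaces. J. Funct. Anal.
\textbf{273}, 2994--3001 (2017)
\bibitem{Geh2} Geh\'er, Gy.P.: Symmetries of projective spaces and spheres.
arXiv:1606.03584
\bibitem{GM} Geh\'er, Gy.P., Mori, M.: The structure of maps on the space of all
quantum pure states that preserve a fixed quantum angle. Int. Math. Res. Not.
\textbf{2022}, 12003--12029
\bibitem{GS} Geh\'er, Gy.P., \v{S}emrl, P.: Isometries of Grassmann spaces. J. Funct.
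Anal. \textbf{270}, 1585--1601 (2016)
\bibitem{Gle} Gleason, A.M.: Measures on the closed subspaces of a Hilbert space.
J. Math. Mech. \textbf{6}, 885--893 (1957)
\bibitem{GRRSV} Godsil, C., Roberson, D.E., Rooney, B., \v{S}\'amal, R.,
Varvitsiotis, A.: Graph homomorphisms via vector colorings. arXiv:1610.10002
\bibitem{GR1} Godsil, C., Royle, G.: \emph{Algebraic Graph Theory}. Springer, 2001
\bibitem{GR2} Godsil, C., Royle, G.: Cores of geometric graphs. arXiv:0806.1300
\bibitem{GrS} Graczyk, P., Sawyer, P.: Absolute continuity of convolutions of orbital
measures on Riemannian symmetric spaces. J. Funct. Anal. \textbf{259}, 1759--1770 (2010)
\bibitem{Gy} Gy\H{o}ry, M.: Transformations on the set of all $n$-dimensional
subspaces of a Hilbert space preserving orthogonality. Publ. Math. Debrecen
\textbf{65}, 233--242 (2004)
\bibitem{Hel} Helgason, S.: \emph{Groups and Geometric Analysis}. Academic Press, 1984
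\bibitem{KMS} Kol\'a\v{r}, I., Michor, P.W., Slov\'ak, J.: \emph{Natural Operations in
Differential Geometry}. Springer, 1993
\bibitem{Lov} Lov\'asz, L.: Kneser's conjecture, chromatic number, and homotopy.
J. Combin. Theory Ser. A \textbf{25}, 319--324 (1978)
\bibitem{MS} Mainkar, M., Schmidt, B.: Preserve one, preserve all. arXiv:1909.05276
\bibitem{MSt} Milnor, J.W., Stasheff, J.D.: \emph{Characteristic Classes}. Princeton
University Press, 1974
\bibitem{Mol} Moln\'ar, L.: Transformations on the set of all $n$-dimensional
subspaces of a Hilbert space preserving principal angles. Commun. Math. Phys.
\textbf{217}, 409--421 (2001)
\bibitem{Pan} Pankov, M.: Orthogonality preserving transformations of Hilbert
Grassmannians. arXiv:2001.06883
\bibitem{PV} Pankov, M., Vetterlein, T.: A geometric approach to Wigner-type
theorems. arXiv:2012.02063
\bibitem{PR} Plevnik, L., Rani, J.: Schatten isometries of Grassmann spaces.
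arXiv:2611.19919
\bibitem{Rag} Ragozin, D.L.: Zonal measure algebras on isotropy irreducible
homogeneous spaces. J. Funct. Anal. \textbf{17}, 355--376 (1974)
\bibitem{Rob} Roberson, D.E.: Homomorphisms of strongly regular graphs.
arXiv:1601.00969
\bibitem{Sem1} \v{S}emrl, P.: Orthogonality preserving transformations on the set of
$n$-dimensional subspaces of a Hilbert space. Illinois J. Math. \textbf{48},
567--573 (2004)
\bibitem{Sem2} \v{S}emrl, P.: Wigner symmetries and Gleason's theorem.
arXiv:2106.06182
\bibitem{Uhl} Uhlhorn, U.: Representation of symmetry transformations in quantum
mechanics. Ark. Fysik \textbf{23}, 307--340 (1963)
\bibitem{Wolf} Wolf, J.A.: \emph{Spaces of Constant Curvature}, 6th edn. AMS Chelsea,
2011
\end{thebibliography}

\end{document}
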